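# A universal factorized L-operator for the elliptic R-operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Shibukawa's vertex–IRF correspondence and factorized L-operators from a single row of heights to triangular arrays of heights. For Belavin's $n$-state R-matrix this gives L-operators in $n(n-1)/2$ variables whose quantum determinant has arbitrary zeros. The operators of Shibukawa and Hasegawa are a degenerate case. We prove that the new L-operator is universal: its entries satisfy no relations beyond $RLL=LLR$. Consequently the Sklyanin–Cherednik algebra is a domain with the Hilbert series of a polynomial ring, for every $n$ and every anisotropy parameter outside the period lattice, including torsion points.

## 1. Introduction

### 1.1 Setting

Fix $\tau$ with $\operatorname{Im}\tau>0$. Put $\Lambda=\mathbb Z+\mathbb Z\tau$ and $\theta=\vartheta_1(\cdot,\tau)$. Throughout, $\mu$ is any element of $\mathbb C\setminus\Lambda$, and $\Gamma=\Lambda+\mathbb Z\mu$. We write $z_{12}=z_1-z_2$, and $|y|$ for the sum of the coordinates of $y$. The operator $T_w$ shifts the variable $w$ by $\mu$.

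Up to the factor $\theta'(0)$, the elliptic R-operator [SU, Sh] is
$$\check R(u)=\frac{\theta(z_{12}+u)}{\theta(z_{12})}-\frac{\theta(u)\theta(z_{12}+\mu)}{\theta(\mu)\theta(z_{12})}\,\sigma ,$$
where $\sigma$ exchanges $z_1$ and $z_2$. It acts on entire functions of $(z_1,z_2)$. An *L-operator* is a solution of
$$\check R(\xi_{12})L_1(\xi_1)L_2(\xi_2)=L_1(\xi_2)L_2(\xi_1)\check R(\xi_{12}),\tag{1.1}$$
where $L_r$ acts in the variable $z_r$ and has coefficients in a noncommutative ring.

Let $\Theta_m(c)$ be the $m$-dimensional space of entire functions with
$$f(z+1)=(-1)^mf(z),\qquad f(z+\tau)=(-1)^me^{-\pi \mathrm i m\tau-2\pi \mathrm i(mz-c)}f(z).$$
Its elements are the multiples of the functions $K_y(z)=\prod_a\theta(z-y_a)$ with $y\in\mathbb C^m$ and $|y|=c$. Put
$$\psi_a(\xi,y;z)=\frac{\theta(\xi+y_a-z)}{\theta(\xi)}\prod_{b\ne a}\frac{\theta(z-y_b)}{\theta(y_a-y_b)}\in\Theta_m(\xi+|y|).$$
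Shibukawa's factorized L-operator is
$$L^y(\xi)f=\sum_{a=1}^m\psi_a(\xi,y;z)f(y_a)T_{y_a}.\tag{1.2}$$
In [Sh] it is conjugated by $e^{\pi\mathrm imz}$ so that it acts on periodic functions. This does not affect (1.1), because $\check R$ commutes with symmetric functions.

Let $n\ge2$ and $V=\Theta_n(0)$. The translation $(S_cf)(z)=f(z-c/n)$ maps $V$ onto $\Theta_n(c)$. By Felder and Pasquier ([FP]; see [Sh, §4]), the operator
$$\check R_n(\xi_{12})=(S_{\xi_2}\otimes S_{\xi_1+\mu})^{-1}\check R(\xi_{12})(S_{\xi_1}\otimes S_{\xi_2+\mu})\tag{1.3}$$
depends only on $\xi_{12}$, preserves $V\otimes V$, and is Belavin's R-matrix, up to transposition and normalization.

Define operators on $V$ by $\mathsf Af(z)=f(z+1/n)$ and $\mathsf Bf(z)=e^{2\pi\mathrm iz}f(z+\tau/n)$. Let $\mathcal G$ be the space of entire $\operatorname{End}V$-valued functions with
$$M(\xi+1)=-\mathsf AM(\xi)\mathsf A^{-1},\qquad M(\xi+\tau)=-e^{-\pi\mathrm i\tau-2\pi\mathrm i\xi}\,\mathsf BM(\xi)\mathsf B^{-1}.\tag{1.4}$$
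It has a basis of $n^2$ elements $M_{ab}$, each equal to $\mathsf A^a\mathsf B^b$ times a theta function of order one.

The *Sklyanin–Cherednik algebra* $\mathcal A_n$ [Sk, Ch] has $n^2$ generators $X_{ab}$ of degree one. Its relations say that $\mathbf L(\xi)=\sum M_{ab}(\xi)X_{ab}$ satisfies (1.1) with $\check R_n$ in place of $\check R$.

### 1.2 Previous results

Sklyanin [Sk] represented $\mathcal A_2$ by difference operators, with arbitrary spin. For general $n$, the factorized L-operators of Hasegawa and Quano–Fujii form a family with one parameter, acting in $n-1$ variables [H, Theorem 1]. They correspond to symmetric tensors. Shibukawa [Sh] lifted the construction to the R-operator, for real $\mu$. Krichever and Zabrodin [KZ] asked for difference realizations of the higher Sklyanin algebras similar to Sklyanin's.

Cherednik [Ch] constructed finite-dimensional representations. Etingof and Schiffmann [ES] obtained matrix difference L-operators, still in $n-1$ variables, from finite-dimensional modules over Felder's dynamical quantum group. Gelfand–Tsetlin bases are known in the dynamical setting [KM]. I know of no earlier faithful realization of $\mathcal A_n$, $n\ge3$, by explicit difference operators.

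The higher Sklyanin algebras appear in the Feigin–Odesskii family $Q_{N,k}$ with $N=n^2$ [O, Appendix D]. Odesskii conjectured that $Q_{N,k}$ has the Hilbert series of a polynomial ring for all values of its parameter [O, Introduction]. Chirvasitu, Kanda and Smith [CKS] proved this at non-torsion points. The Hilbert series and the domain property are known for $Q_{N,1}$ [SS, TVdB], which covers only $n=2$ here. We work with the RLL presentation and use neither these results nor the identification with $Q_{N,k}$.

### 1.3 New results

A *pattern* is an array $p=(x,y^1,\dots,y^{n-1})$ with $x\in\mathbb C^n$ and $y^k\in\mathbb C^{n-k}$. Put $y^0=x$, $y=y^1$, $|y^n|=0$, and
$$s=x_1+|y|,\qquad \nu_k=|y^{k-1}|-|y^k|-x_k\quad(1\le k\le n).$$
Then $\nu_1=|x|-s$ and $\sum\nu_k=0$.

Let $\mathcal D$ be the ring of finite sums $\sum_\gamma P_\gamma(p)T^\gamma$, where $\gamma\in\mathbb Z^{n(n+1)/2}$ and $P_\gamma$ is meromorphic. We always write coefficients on the left. Operations in the variables $z$, such as substitution, translation and $\check R$, are applied to the coefficients in this form.

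Define $t_1(z),\dots,t_n(z)\in\mathcal D$ recursively. For $n=1$ put $t_1=T_{x_1}$. For $n\geq2$, let $t'_2,\dots,t'_n$ be the operators of the smaller pattern $p'=((x_2,\dots,x_n),y^2,\dots,y^{n-1})$, and put
$$t_1(z)=\frac{K_y(z)}{\prod_{j\ge2}\theta(x_1-x_j)}T_{x_1},\qquad t_i(z)=\sum_{a=1}^{n-1}\psi_a(x_1-x_i,y;z)\,t'_i(y_a)\,T_{y_a}\quad(i\ge2).\tag{1.5}$$
The outgoing intertwining vectors and the factorized L-operator are
$$\Phi_i(\xi;z)=\theta(\xi+x_i-z)\,t_i(z),\qquad L(\xi)f=\sum_{i=1}^nf(x_i)\,\Phi_i(\xi;z).\tag{1.6}$$
We use Shibukawa's Boltzmann weights. The nonzero ones are, for $i\neq j$,
$$W_{ii}^{ii}(u)=\frac{\theta(\mu-u)}{\theta(\mu)},\qquad W_{ij}^{ij}(u)=\frac{\theta(x_{ji}-u)}{\theta(x_{ji})},\qquad W_{ij}^{ji}(u)=-\frac{\theta(u)\theta(x_{ji}-\mu)}{\theta(\mu)\theta(x_{ji})}.$$

**Theorem 1.** (a) *The vertex–IRF correspondence*
$$\check R(\xi_{12})\,\Phi_i(\xi_1;z_1)\Phi_j(\xi_2;z_2)=\sum_{k,l}W_{kl}^{ij}(\xi_{12})\,\Phi_k(\xi_2;z_1)\Phi_l(\xi_1;z_2)\tag{1.7}$$
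*holds, and $L(\xi)$ satisfies (1.1).*

(b) *For each $h\in\mathbb C$, the operator $L(\xi)$ restricts to the "frozen" patterns $y^k=(x_{k+1}+h,\dots,x_n+h)$, $k\ge1$. There it equals*
$$f\mapsto\theta(\xi-h)\sum_i\psi_i(\xi-h,x;z-h)f(x_i)T_{x_i}.$$

For $h=0$ this is Shibukawa's operator, up to a scalar. General $h$ shifts the spectral parameter of the outgoing vectors relative to the incoming ones, which is Hasegawa's parameter.

**Theorem 2.** *There is a homomorphism $\rho:\mathcal A_n\to\mathcal D$ with*
$$\rho(\mathbf L(\xi))=S_{\xi+s}^{-1}L(\xi)S_{\xi+s}.$$
*For every $\nu\in\mathbb C^n$ with $|\nu|=0$, it gives a representation by scalar difference operators in $n(n-1)/2$ variables, with quantum determinant*
$$\prod_{k=1}^n\theta\bigl(\xi-\nu_k-(k-1)\mu\bigr).$$

Up to a common shift of $\xi$, these $n$ zeros are arbitrary. In the frozen family, $\nu_2=\dots=\nu_n=h$.

**Theorem 3.** *For every $n\ge2$ and every $\mu\notin\Lambda$, the homomorphism $\rho$ is injective. The algebra $\mathcal A_n$ is a domain, and its Hilbert series is $(1-q)^{-n^2}$.*

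Two ideas are borrowed. The removal of the spectral parameter in Lemma 4 is modelled on the small elliptic quantum group of Tarasov and Varchenko [TV]. Nested sums like (1.5) occur in Odesskii and Feigin's realization of the Zamolodchikov algebra [OF, §4.2].

## 2. Exchange relations

Call a vector *regular* if the difference of any two of its coordinates lies outside $\Gamma$. Call a pattern regular if all its rows are regular. Shifts by $\mu$ preserve regularity.

Let $\varepsilon_j$ denote the unit vectors. A word $J=(j_1,\dots,j_d)$ has *content* $\sum_r\varepsilon_{j_r}$. For $y\in\mathbb C^m$ and a word in $\{1,\dots,m\}$, put
$$y[J,r]=y+\mu(\varepsilon_{j_1}+\dots+\varepsilon_{j_{r-1}}),\qquad w_J(y)=\bigl(y[J,r]_{j_r}\bigr)_{r=1}^d,$$
$$\psi_J(\eta,y;z)=\prod_r\psi_{j_r}(\eta_r,y[J,r];z_r).$$
Suppose that $y$ is regular and all $\eta_r\notin\Lambda$. Since $\psi_a(\xi,y;y_b)=\delta_{ab}$, looking at the first place where two words differ gives
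$$\psi_J(\eta,y;w_{J'}(y))=\delta_{JJ'}.\tag{2.1}$$
So the $\psi_J$ form a basis of $\bigotimes_r\Theta_m(\eta_r+|y|+(r-1)\mu)$, dual to evaluation at the points $w_J(y)$.

Write $w_J=w_J(x)$ and $E_J(\xi;z)=\prod_r\theta(\xi_r+w_{J,r}-z_r)$. The definition of $\check R$ gives Shibukawa's incoming correspondence
$$(\check R(u)F)(w_{kl})=\sum_{i,j}W_{kl}^{ij}(u)F(w_{ij}).\tag{2.2}$$
The kernel of $\check R(\mu)$ consists of the symmetric functions. The three-term identity for $\theta$ gives the inversion relation
$$\check R(-u)\check R(u)=\theta(\mu+u)\theta(\mu-u)/\theta(\mu)^2.\tag{2.3}$$

For arbitrary $w_1,w_2$, put $w=w_2-w_1$, $u=\xi_{12}$ and $E=\theta(\xi_1+w_1-z_1)\theta(\xi_2+w_2-z_2)$. Let $E'$ be $E$ with $\xi_1$ and $\xi_2$ exchanged. Then
$$\theta(w)\theta(z_{12}+u)E=\theta(z_{12})\theta(w-u)E'+\theta(u)\theta(z_{12}+w)\,\sigma E .$$
Indeed, all three terms lie in $\Theta_2(z_2+\xi_2+w_1)$ as functions of $z_1$, and the identity holds at $z_1=z_2$ and at $z_1=\xi_1+w_1$. It follows that, for any $g(z_1,z_2)$,
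$$\check R(u)(Eg)=\frac{\theta(w-u)}{\theta(w)}E'g+\frac{\theta(u)}{\theta(w)}(\sigma E)\,\check R(w)g.\tag{2.4}$$

**Lemma 4.** *Let $x$ be regular, and let $g_{ij}(z_1,z_2)$ be entire functions independent of $\xi$. The relations*
$$\check R(\xi_{12})\bigl(E_{ij}(\xi_1,\xi_2;z)g_{ij}\bigr)=\sum_{k,l}W_{kl}^{ij}(\xi_{12})E_{kl}(\xi_2,\xi_1;z)g_{kl}$$
*hold for all $i,j,\xi_1,\xi_2$ if and only if*
$$g_{ii}\text{ is symmetric},\qquad \check R(x_{ji})g_{ij}=-\frac{\theta(x_{ji}+\mu)}{\theta(\mu)}g_{ji}\quad(i\ne j).\tag{X}$$

*Proof.* Apply (2.4) with $(w_1,w_2)=w_{ij}$. Its first term is the term $(k,l)=(i,j)$ of the sum. If $i=j$, then $w=\mu$, and the remaining condition is $\check R(\mu)g_{ii}=0$. If $i\ne j$, then $w=x_{ji}$ and $\sigma E=E_{ji}(\xi_2,\xi_1;z)$. Since
$$W_{ji}^{ij}(u)=-\frac{\theta(u)\theta(w+\mu)}{\theta(w)\theta(\mu)},$$
the remaining condition is (X). ∎

By (2.3), the relations (X) for $(i,j)$ and for $(j,i)$ are equivalent.

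Let $t_i(z)$ be any difference operators such that every term of $t_i$ shifts $x$ by $\mu\varepsilon_i$. Define $\Phi_i$ and $L$ by (1.6), and put $t_J(z)=t_{j_1}(z_1)\cdots t_{j_d}(z_d)$. Then
$$L_1(\xi_1)\cdots L_d(\xi_d)F=\sum_JF(w_J)\,E_J(\xi;z)\,t_J(z).\tag{2.5}$$
Lemma 4 and (2.2) therefore give the following criterion.

**Corollary 5.** *If $g_{ij}=t_i(z_1)t_j(z_2)$ satisfy (X), then (1.7) and (1.1) hold.*

We need one special case of (2.4). Put
$$P(u,v)=\frac{\theta(u+v-z_1)\theta(z_2-v-\mu)}{\theta(u)\theta(u-\mu)},\qquad P'(u,v)=\frac{\theta(z_1-v)\theta(u+v+\mu-z_2)}{\theta(u)\theta(u+\mu)}.$$
Taking $g=1$, $(\xi_1,\xi_2)=(u,0)$ and $(w_1,w_2)=(v,v+\mu)$ gives
$$\check R(u)P(u,v)=-\frac{\theta(u+\mu)}{\theta(\mu)}P'(u,v).\tag{2.6}$$

This shows that (1.2) satisfies (1.1) for complex $\mu$ as well. Indeed, $\theta(\xi)L^y(\xi)$ has the form (1.6), with heights $y$ and
$$t_a=\prod_{b\ne a}\frac{\theta(z-y_b)}{\theta(y_{ab})}\,T_{y_a}.$$
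Here $g_{aa}$ is symmetric. For $a\neq b$, the products $g_{ab}$ and $g_{ba}$ equal $P(y_{ba},y_a)$ and $P'(y_{ba},y_a)$ times a common symmetric factor.

## 3. Proof of Theorem 1

Induction in (1.5) gives the following facts.

* Each term of $t_i$ shifts $x_i$ and exactly one entry in each of the rows $y^1,\dots,y^{i-1}$ by $\mu$. So it shifts $s$ by $\mu$ and fixes every $\nu_k$.
* The coefficients are holomorphic at regular patterns. They are invariant under a simultaneous translation of $z$ and all entries of $p$.
* For $n\geq2$, the coefficients of $t_i(z)$ lie in $\Theta_{n-1}(s-x_i)$.

**(a)** We prove (X) by induction on $n$. The case $n=1$ is trivial.

First let $i,j\ge2$. Put $\eta_1=x_1-x_i$ and $\eta_2=x_1-x_j-\mu\delta_{ij}$. By (1.5),
$$t_i(z_1)t_j(z_2)=L^y_1(\eta_1)L^y_2(\eta_2)\bigl[t'_i(z_1)t'_j(z_2)\bigr],$$
where $L^y_1L^y_2$ is applied to each coefficient of the bracket. Apply $\check R(\eta_{12})$ and use (1.1) for $L^y$. The result is
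$$L^y_1(\eta_2)L^y_2(\eta_1)\bigl[\check R(\eta_{12})\,t'_i(z_1)t'_j(z_2)\bigr].$$
If $i=j$, then $\eta_{12}=\mu$, and this vanishes by induction. If $i\ne j$, then $\eta_{12}=x_{ji}$, and by induction it equals $-\frac{\theta(x_{ji}+\mu)}{\theta(\mu)}t_j(z_1)t_i(z_2)$.

The product $t_1(z_1)t_1(z_2)$ is symmetric, because $t_1$ does not shift $y$.

Finally let $j\ge2$ and $u=x_1-x_j$. Direct multiplication gives
$$t_j(z_1)t_1(z_2)=\sum_aP(u,y_a)Q_a,\qquad t_1(z_1)t_j(z_2)=\sum_aP'(u,y_a)Q_a,$$
where
$$Q_a=\prod_{l\ne1,j}\frac1{\theta(x_1-x_l)}\prod_{b\ne a}\frac{\theta(z_1-y_b)\theta(z_2-y_b)}{\theta(y_a-y_b)}\;t'_j(y_a)T_{y_a}T_{x_1}.$$
Since $Q_a$ is symmetric, (2.6) gives (X) for $(j,1)$, and hence for $(1,j)$. Corollary 5 completes the proof of (a).

**(b)** We claim that at a frozen pattern $t_i$ has a single nonzero term. Its coefficient is $\prod_{j\ne i}\theta(z-x_j-h)/\theta(x_{ij})$, and it shifts $x_i$ together with all its copies $x_i+h$.

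This is clear for $i=1$. For $i\geq2$, the pattern $p'$ is frozen and $y_a=x_{a+1}+h$. By induction the coefficient of $t'_i(y_a)$ is $\delta_{i,a+1}$. Only $\psi_{i-1}(x_1-x_i,y;z)$ survives in (1.5), and it is the stated product. ∎

## 4. Proof of Theorem 2

We have $S_{c+1}\mathsf A=S_c$, and $S_{c+\tau}\mathsf B$ is a constant multiple of $e^{2\pi\mathrm iz}S_c$. Hence, for $\hat M(\xi)=S_{\xi+s}M(\xi)S_{\xi+s}^{-1}\in\operatorname{End}\Theta_n(\xi+s)$, condition (1.4) reads
$$\hat M(\xi+1)=-\hat M(\xi),\qquad\hat M(\xi+\tau)=-e^{-\pi\mathrm i\tau-2\pi\mathrm i\xi}\,e^{2\pi\mathrm iz}\hat M(\xi)e^{-2\pi\mathrm iz}.\tag{4.1}$$
Each coefficient of $L(\xi)$ has the form $f\mapsto\theta(\xi+x_i-z)g(z)f(x_i)$ with $g\in\Theta_{n-1}(s-x_i)$. This map preserves $\Theta_n(\xi+s)$ and satisfies (4.1). Thus $\tilde L(\xi)=S_{\xi+s}^{-1}L(\xi)S_{\xi+s}$ lies in $\mathcal G\otimes\mathcal D$.

Every term shifts $s$ by $\mu$, so, coefficientwise,
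$$\tilde L_1(\xi_1)\cdots\tilde L_d(\xi_d)=\mathbf S^{-1}L_1(\xi_1)\cdots L_d(\xi_d)\,\mathbf S,\qquad \mathbf S=\bigotimes_rS_{\xi_r+s+(r-1)\mu}.\tag{4.2}$$
By (1.3) and Theorem 1, $\tilde L$ satisfies the RLL relation for $\check R_n$. This defines $\rho$.

The operators $\rho(X_{ab})$ commute with the $\nu_k$ and with simultaneous translation of all entries of $p$. So they act on translation-invariant meromorphic functions on each level set of $\nu$. The number of variables is
$$\frac{n(n+1)}2-(n-1)-1=\frac{n(n-1)}2 .$$

It remains to compute the quantum determinant. For $\xi\in\mathbb C$ put
$$\Phi_J(\xi)=\Phi_{j_1}(\xi;z_1)\Phi_{j_2}(\xi-\mu;z_2)\cdots\Phi_{j_d}(\xi-(d-1)\mu;z_d).$$
Its coefficients lie in $\Theta_n(\xi+s)^{\otimes d}$. Apply (1.1) with $\xi_{12}=\mu$ to $F=1$, and separate terms by their shift of $x$. This shows that
$$\Phi_{ij}(\xi)+\Phi_{ji}(\xi)\ \text{ is symmetric in }z_1,z_2\quad\text{for all }i,j.\tag{4.3}$$

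Let $\operatorname{Alt}$ be the signed sum over permutations of $z_1,\dots,z_n$. For a word $J$ of length $n$, let $\operatorname{sgn}J$ be its sign if it is a permutation, and $0$ otherwise. Put $\Delta(z)=\prod_{a<b}\theta(z_{ab})$. The antisymmetric part of $\Theta_n(c)^{\otimes n}$ is spanned by $\Omega_c(z)=\Delta(z)\theta(c-|z|)$. Let $\mathbf T$ shift all entries of $p$ by $\mu$.

**Proposition 6.** *For words of length $n$ we have $\operatorname{Alt}\Phi_J(\xi)=\operatorname{sgn}(J)\,\Omega_{\xi+s}(z)\,C(\xi)$, where*
$$C(\xi)=\Delta(x)^{-1}\prod_{k=2}^n\theta(\xi-\nu_k-(k-1)\mu)\;\mathbf T .$$

*Proof.* By (4.3), $\operatorname{Alt}\Phi_J$ is antisymmetric in the letters of $J$. So the formula holds with some $C(\xi)\in\mathcal D$. For $n=1$ we have $C=T_{x_1}$.

For $n\ge2$, take $J=(1,\dots,n)$ and substitute $(z_2,\dots,z_n)=y$ in the coefficients. The right side becomes $K_y(z_1)\Delta(y)\theta(\xi+x_1-z_1)C(\xi)$.

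On the left, the terms in which $\Phi_1$ has an argument $y_a$ vanish. In the other terms, the factors $\Phi_2,\dots,\Phi_n$ have distinct arguments $y_a$. Read them from left to right. Since $\psi_b(\eta,y;y_a)=\delta_{ab}$, the factor with argument $y_a$ reduces to $\Phi'_i(\,\cdot\,;y_a)T_{y_a}$, which does not shift the entries used later. By induction the left side is therefore
$$\Phi_1(\xi;z_1)\,\Delta(y)\,\theta(\xi-\mu+s'-|y|)\,C'(\xi-\mu)\prod_aT_{y_a},$$
where primes refer to $p'$. Now $|y|-s'=\nu_2$, and $\nu'_k=\nu_{k+1}$ for $k\geq2$. The formula for $C$ follows. ∎

Let $F\in\Theta_n(\xi+s)^{\otimes n}$ with $\operatorname{Alt}F=\kappa\,\Omega_{\xi+s}$. By (2.5) and Proposition 6,
$$\operatorname{Alt}\bigl(L_1(\xi)\cdots L_n(\xi-(n-1)\mu)F\bigr)=\kappa\,\Omega_{\xi+s}(x)\,\Omega_{\xi+s}(z)\,C(\xi).$$
Since $\Omega_{\xi+s}(x)=\Delta(x)\theta(\xi-\nu_1)$, we obtain
$$\operatorname{Alt}\circ\,\tilde L_1(\xi)\cdots\tilde L_n(\xi-(n-1)\mu)=\prod_{k=1}^n\theta(\xi-\nu_k-(k-1)\mu)\;\mathbf T\cdot\operatorname{Alt}.\tag{4.4}$$
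The factor in front of $\operatorname{Alt}$ is by definition the quantum determinant. As $\mathbf T=1$ on translation-invariant functions, Theorem 2 follows. ∎

We record a consequence for §7. Choose a basis $e_b$ of $V$ with $\operatorname{Alt}(e_1\otimes\dots\otimes e_n)=\Omega_0$, and write
$$\Phi_i(\xi;z)=\sum_b(S_{\xi+s}e_b)(z)\,\Psi_{ib}(\xi),\qquad \Psi_{JB}(\xi)=\Psi_{j_1b_1}(\xi)\Psi_{j_2b_2}(\xi-\mu)\cdots .$$
The $\Psi_{JB}(\xi)$ are the coordinates of $\Phi_J(\xi)$ in the basis $\bigotimes_rS_{\xi+s}e_{b_r}$. Proposition 6 says that $\sum_B\operatorname{sgn}(B)\Psi_{JB}=\operatorname{sgn}(J)C$.

Let $\hat\jmath$ be the word $(1,\dots,n)$ with $j$ omitted, and put
$$\bar\Psi_{bj}(\xi)=(-1)^{j-1}\sum_{B'}\operatorname{sgn}(b,B')\,\Psi_{\hat\jmath B'}(\xi-\mu)\,C(\xi)^{-1}.$$
Then
$$\sum_b\Psi_{ib}(\xi)\bar\Psi_{bj}(\xi)=\delta_{ij}.\tag{4.5}$$
Every term of $\bar\Psi_{bj}(\xi)$ shifts $x$ by $-\mu\varepsilon_j$ and $s$ by $-\mu$. Its coefficients are holomorphic at regular patterns with $\xi-\nu_l\notin\Gamma$ for all $l\ge2$.

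## 5. A spanning theorem

The next observation lets us treat torsion and non-torsion $\mu$ together.

**Lemma 7.** *Suppose that a finite sum $\sum_\alpha Q_\alpha(\zeta)\prod_iN_{\alpha i}(\zeta_i)$ vanishes identically near $\zeta^0$. Assume that all the functions are holomorphic there and that no $N_{\alpha i}$ is identically zero. Suppose that for each $\alpha\ne\alpha^0$ there is an $i$ such that $N_{\alpha i}$ vanishes at $\zeta_i^0$ to higher order than $N_{\alpha^0i}$. Then $Q_{\alpha^0}(\zeta^0)=0$.*

*Proof.* Let $o_i$ be the order of $N_{\alpha^0i}$ at $\zeta^0_i$. Take the Taylor coefficient of $\prod_i(\zeta_i-\zeta_i^0)^{o_i}$. Only $\alpha^0$ contributes, and it contributes a nonzero multiple of $Q_{\alpha^0}(\zeta^0)$. ∎

For an $m\times m$ matrix $D=(d_{ai})$ of nonnegative integers, put $D_{ai}=d_{a1}+\dots+d_{ai}$ and
$$P_D(f_1,\dots,f_m)=\prod_{a,i}\ \prod_{D_{a,i-1}\le r<D_{ai}}f_i(y_a+r\mu).$$

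**Lemma 8.** *Let $m\ge2$, let $y\in\mathbb C^m$ be regular, and let $c_1,\dots,c_m\in\mathbb C$ satisfy*
$$y_{i-1}+y_i-y_1-y_b+c_i-c_1\notin\Gamma\qquad(2\le i\le m,\ 1\le b\le m).\tag{5.1}$$
*Then the $P_D$ with prescribed row and column sums are linearly independent as functions on $\bigcup_{u\in\mathbb C}\prod_i\Theta_{m-1}(u+c_i)$.*

*Proof.* Call a position $(a,i)$ *free* if $i<a$ or $i>a+1$. The other positions form the staircase $(1,1),(1,2),(2,2),(2,3),\dots,(m,m)$. Going along it, we see that the free entries and the row and column sums determine $D$.

Order the free positions so that, within each row, those with $i<a$ occur from left to right and those with $i>a+1$ from right to left. Order the matrices lexicographically by their free entries. Suppose that $\sum\kappa_DP_D=0$, and let $D^0$ be the smallest matrix with $\kappa_{D^0}\ne0$.

Attach a variable $\zeta_{ai}$ to each free position, and take
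$$f_1=\prod_a\theta(z-\zeta_{a1}),\qquad f_i=\theta(z-\omega_i)\prod_a\theta(z-\zeta_{ai})\quad(i\ge2),$$
where $\omega_i=\sum_a\zeta_{a1}-\sum_a\zeta_{ai}+c_i-c_1$. Sums and products run over free positions. This tuple lies in the stated set. Write
$$P_D=Q_D\prod_{(a,i)\text{ free}}N_{D,ai}(\zeta_{ai}),\qquad N_{D,ai}(\zeta)=\prod_{D_{a,i-1}\le r<D_{ai}}\theta(y_a+r\mu-\zeta),$$
where $Q_D$ is the product of the remaining theta factors. Set
$$\zeta^0_{ai}=y_a+D^0_{ai}\,\mu\quad(i<a),\qquad \zeta^0_{ai}=y_a+(D^0_{a,i-1}-1)\mu\quad(i>a+1).$$

Let $D>D^0$, and let $(a,i)$ be the first free position where they differ. The range of $r$ in $N_{D,ai}$ is longer than the range for $D^0$. It has the same left end if $i<a$, and the same right end if $i>a+1$. Hence $N_{D,ai}$ is divisible by $N_{D^0,ai}\cdot\theta(\zeta^0_{ai}-\zeta)$. Lemma 7 gives $Q_{D^0}(\zeta^0)=0$.

But the factors of $Q_{D^0}(\zeta^0)$ have the form $\theta(y_b+r\mu-\zeta^0_{ai})$ with $b\ne a$, or $\theta(y_b+r\mu-\omega_i)$. At $\zeta^0$ we have
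$$\omega_i\equiv y_{i-1}+y_i-y_1+c_i-c_1\pmod{\mathbb Z\mu}.$$
By regularity and (5.1), none of these factors vanishes. This is a contradiction. ∎

Let $Z(x,s)$ be the set of regular patterns with given top row $x$ and given value of $s$. For $P\in\mathcal D$, let $P|_p$ denote the result of evaluating its coefficients at $p$. For $\mathbf d\in\mathbb Z_{\ge0}^n$, let $J(\mathbf d)$ be the weakly increasing word of content $\mathbf d$, and put
$$U_{\mathbf d}(x,s)=\bigotimes_{i=1}^n\operatorname{Sym}^{d_i}\Theta_{n-1}\bigl(s-x_i+(d_1+\dots+d_{i-1})\mu\bigr).$$
Its elements are functions symmetric in consecutive blocks of $d_1,\dots,d_n$ variables.

**Proposition 9.** *Let $n\ge2$, let $x$ be regular, and let $s\in\mathbb C$. The coefficients of $t_{J(\mathbf d)}(z)|_p$, for $p\in Z(x,s)$, span $U_{\mathbf d}(x,s)$.*

*Proof.* By §3 and (X), the coefficients lie in this space. For $n=2$ the space is one-dimensional, and the single coefficient is nonzero.

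Let $m=n-1\ge2$, and put $c_i=-x_{i+1}+(d_2+\dots+d_i)\mu$ for $1\le i\le m$. The regular $y$ satisfying (5.1) are dense in the hyperplane $|y|=s-x_1$. To see this, note that the linear form in $y$ in (5.1) has coefficient sum zero. It is therefore nonconstant on the hyperplane unless it is zero. It is zero only for $i=b=2$, and in that case (5.1) follows from the regularity of $x$. Fix such a $y$.

By (1.5), up to a nonzero constant, the coefficients of $t_{J(\mathbf d)}|_p$ are
$$K_y^{\otimes d_1}\otimes H_{\alpha,g},\qquad H_{\alpha,g}=\sum_{A\text{ of content }\alpha}g(w_A(y))\,\psi_A(\eta,y;\cdot).$$
Here $\mu\alpha$ is the shift of $y$, and $g$ is a coefficient of the corresponding product of $t'_2,\dots,t'_n$ at $p'$. The $\eta_r$ do not depend on $A$. Each lies in $x_1-x_i+\mathbb Z\mu$ for some $i\geq2$, hence outside $\Lambda$.

Let $U^+$ be the product of the last $m$ factors of $U_{\mathbf d}(x,s)$. Cut a word $A$ into blocks of lengths $d_2,\dots,d_n$, and let $d_{ai}$ count the letter $a$ in block $i$. For a function symmetric in each block, the value at $w_A(y)$ depends only on the matrix $D=(d_{ai})$. By (2.1), evaluation thus gives an injection
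$$U^+\hookrightarrow\mathbb C^{\{D\}},$$
where $D$ runs over the matrices with column sums $d_2,\dots,d_n$. The image of $H_{\alpha,g}$ has entry $g(w_A(y))$ if $D$ has row sums $\alpha$, and $0$ otherwise.

Now vary $p'$, keeping its top row fixed. The number $s'=x_2+|y^2|$ is arbitrary. By induction, the span of the functions $g$ contains every $\bigotimes_if_i^{\otimes d_{i+1}}$ with $f_i\in\Theta_{m-1}(s'+c_i)$. The value of this function at $w_A(y)$ is $P_D(f_1,\dots,f_m)$. By Lemma 8, the images of the $H_{\alpha,g}$ span $\mathbb C^{\{D\}}$. Hence the $H_{\alpha,g}$ span $U^+$.

The span of the coefficients therefore contains $K_y^{\otimes d_1}\otimes U^+$ for a dense set of $y$. These powers $K_y^{\otimes d_1}$ span $\operatorname{Sym}^{d_1}\Theta_{n-1}(s-x_1)$. ∎

## 6. A family of right ideals

Write $\mathcal A=\mathcal A_n$. Let $x$ be regular, let $s\in\mathbb C$, and put $\xi_0=|x|-s$. Let $I(x,s)$ be the right ideal generated by the $n$ coordinates of the vector $\mathbf L(\xi_0)S_{|x|}^{-1}K_x$.

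**Proposition 10.** *We have*
$$I(x,s)=\{b\in\mathcal A:\ \rho(b)|_p=0\text{ for all }p\in Z(x,s)\},$$
*and $\mathcal A/I(x,s)$ has Hilbert series $(1-q)^{-n(n-1)}$.*

*Proof.* Write $I=I(x,s)$, and let $I'$ be the right side. It is a right ideal. It is graded, because elements of degree $d$ shift $|x|$ by $d\mu$. Since $K_x(x_i)=0$, formula (1.6) gives $I\subset I'$.

We construct an injection
$$(\mathcal A/I)_d^*\hookrightarrow\bigoplus_{|\mathbf d|=d}U_{\mathbf d}(x,s)\tag{6.1}$$
whose restriction to $(\mathcal A/I')_d^*$ is surjective. This proves both claims, since $\sum_{\mathbf d}q^{|\mathbf d|}\dim U_{\mathbf d}=(1-q)^{-n(n-1)}$.

*Step 1: exchange relations.* Let $\chi\in(\mathcal A/I)_d^*$ and $\xi=(\xi_1,\dots,\xi_d)$. With $\mathbf S$ as in (4.2), put
$$G(\xi)=\mathbf S\,\chi\bigl(\mathbf L_1(\xi_1)\cdots\mathbf L_d(\xi_d)\bigr)\mathbf S^{-1},\qquad G_J(\xi;z)=G(\xi)\,\psi_J\bigl((\xi_r-\xi_0)_r,\,x;z\bigr).$$
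The function $G$ determines $\chi$, and (2.1) gives $G(\xi)F=\sum_JF(w_J)G_J$. The product $G_J\prod_r\theta(\xi_r-\xi_0)$ is entire in $(\xi,z)$.

The defining relations of $\mathcal A$, together with (2.2), give
$$\check R_{r,r+1}(\xi_r-\xi_{r+1})\,G_J(\xi)=\sum_{J'}W_{j'_rj'_{r+1}}^{j_rj_{r+1}}(\xi_r-\xi_{r+1})\,G_{J'}(\sigma_r\xi).\tag{6.2}$$
Here $\sigma_r$ exchanges $\xi_r$ and $\xi_{r+1}$, the word $J'$ agrees with $J$ outside places $r$ and $r+1$, and $W$ is taken at the heights $x[J,r]$.

We have $\psi_a(\eta+1,y;z)=\psi_a(\eta,y;z)$ and $\psi_a(\eta+\tau,y;z)=e^{2\pi\mathrm i(z-y_a)}\psi_a(\eta,y;z)$. By (4.1), the function $G_J$ therefore has the same quasi-periodicity in $\xi_r$ as $\theta(\xi_r+w_{J,r}-z_r)$.

*Step 2: the $G_J$ have no poles.* The residue of $\psi_j(\xi_1-\xi_0,x;z_1)$ at $\xi_1=\xi_0$ is a multiple of $K_x(z_1)$. Since $\chi$ vanishes on $I$, no $G_J$ has a pole along $\xi_1=\xi_0$.

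Suppose that no $G_J$ has a pole along $\xi_r=\xi_0$. Then the right side of (6.2) has none along $\xi_{r+1}=\xi_0$. By (2.3), the R-operator is invertible at a generic point of that hyperplane. So no $G_J$ has a pole there either. By induction on $r$ and quasi-periodicity, every $G_J$ is entire.

*Step 3: the injection.* The spaces of theta functions of order one are one-dimensional. Therefore
$$G_J(\xi;z)=E_J(\xi;z)\,g_J(z),$$
with $g_J$ independent of $\xi$. The function $g_J$ is entire, since near any given $z$ we can choose $\xi$ with $E_J\ne0$. In the variable $z_r$ it lies in $\Theta_{n-1}(s+(r-1)\mu-w_{J,r})$.

By (6.2) and Lemma 4, the $g_J$ satisfy (X) in each pair of adjacent places. Hence $g_{J(\mathbf d)}\in U_{\mathbf d}(x,s)$. The scalar in (X) is nonzero by regularity, so $g_{J(\mathbf d)}$ determines $g_J$ for every word $J$ of content $\mathbf d$. Thus $\chi\mapsto(g_{J(\mathbf d)})_{\mathbf d}$ is an injection (6.1).

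*Step 4: surjectivity.* Let $p\in Z(x,s)$, and let $T^\gamma$ shift $x$ by $\mu\mathbf d$. Let $\chi(b)$ be the coefficient of $T^\gamma$ in $\rho(b)|_p$. This functional vanishes on $I'$. By (2.5) and (4.2), its function $g_J$ is the coefficient of $T^\gamma$ in $t_J|_p$. This coefficient is zero unless $J$ has content $\mathbf d$. By Proposition 9, the images of these functionals span the right side of (6.1). ∎

## 7. Proof of Theorem 3

The ring $\mathcal D$ is an iterated skew Laurent extension of a field. It is therefore a noetherian domain and embeds in a division ring. In particular, a right inverse of a square matrix over $\mathcal D$ is also a left inverse.

Choose a regular $x^0\in\mathbb C^n$ such that $c=|x^0|$ satisfies $2c\notin\Gamma$. Put $v=S_c^{-1}K_{x^0}\in V$, and write $\mathbf L(\xi)v=\sum_be_b\,\ell_b(\xi)$. The elements $\ell_b(c-k\mu)$ generate the right ideal $I_k:=I(x^0,k\mu)$. For a word $B$ of length $k$, put
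$$\ell_B=\ell_{b_1}(c)\,\ell_{b_2}(c-\mu)\cdots\ell_{b_k}(c-(k-1)\mu).$$

By (1.3), the kernel of $\check R_n(\mu)$ consists of the symmetric tensors. Applying the RLL relation to $v\otimes v$ shows that $\ell_B$ depends only on the content $\pi$ of $B$. We write it as $\ell_\pi$.

**Lemma 11.** *If $b_\pi\in\mathcal A$ and $\rho\bigl(\sum_{|\pi|=k}\ell_\pi b_\pi\bigr)=0$, then every $b_\pi$ lies in $I_k$.*

*Proof.* For a content $\beta$ with $|\beta|=k$, consider
$$\sum_{J\text{ of content }\beta}\Psi_{JB}(c).$$
By (4.3), this depends only on the content $\pi$ of $B$. Call it $\Pi_{\beta\pi}$. Then $\Pi$ is a square matrix over $\mathcal D$.

*Step 1: $\Pi$ is invertible.* Put $\bar\Psi_{BJ}=\bar\Psi_{b_kj_k}(c-(k-1)\mu)\cdots\bar\Psi_{b_1j_1}(c)$. By (4.5), $\sum_B\Psi_{JB}(c)\bar\Psi_{BJ'}=\delta_{JJ'}$. Hence the matrix
$$Y_{\pi\beta}=\sum_{B\text{ of content }\pi}\bar\Psi_{B,J(\beta)}$$
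satisfies $\Pi Y=1$. It follows that $Y\Pi=1$.

*Step 2: vanishing at special heights.* We have $\rho(\ell_b(\xi))=\sum_iv\bigl(x_i-\frac{\xi+s}n\bigr)\Psi_{ib}(\xi)$. Multiplying these expressions gives
$$\rho(\ell_\pi)=\sum_\beta N_\beta\,\Pi_{\beta\pi},\qquad N_\beta=\prod_{i}\prod_{0\le r<\beta_i}K_{x^0}\Bigl(x_i+r\mu-\frac sn\Bigr).$$
Put $Q_\beta=\sum_\pi\Pi_{\beta\pi}\rho(b_\pi)$. Its coefficients are holomorphic at regular patterns. The hypothesis says that $\sum_\beta N_\beta Q_\beta=0$.

Fix $\beta$ and $p\in Z(x^0-\mu\beta,0)$. Vary $x$ near $x^0-\mu\beta$, and adjust one entry of $y$ so that $s$ stays equal to $0$. Each $N_{\beta'}$ is then a product of functions of the separate variables $x_i$.

If $\beta'\ne\beta$, then $\beta'_i>\beta_i$ for some $i$. The $i$-th factor of $N_{\beta'}$ is then divisible by the $i$-th factor of $N_\beta$ times $K_{x^0}(x_i+\beta_i\mu)$, and this last function vanishes at $p$. Lemma 7, applied to each coefficient, gives
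$$Q_\beta|_p=0\qquad\text{for all }p\in Z(x^0-\mu\beta,0).\tag{7.1}$$

*Step 3: conclusion.* By Step 1, $\rho(b_\pi)=\sum_\beta Y_{\pi\beta}Q_\beta$. Let $p\in Z(x^0,k\mu)$ satisfy $c-\nu_l\notin\Gamma$ for all $l\ge2$. The coefficients of $Y_{\pi\beta}$ are holomorphic at $p$, and each of its shifts carries $p$ into $Z(x^0-\mu\beta,0)$. By (7.1), $\rho(b_\pi)|_p=0$.

Such patterns are dense in $Z(x^0,k\mu)$. For $n\ge3$, this is because each $\nu_l$ with $l\ge2$ is nonconstant there. For $n=2$, we have $c-\nu_2=2c-k\mu\notin\Gamma$. By continuity, $\rho(b_\pi)|_p=0$ on all of $Z(x^0,k\mu)$. Proposition 10 now gives $b_\pi\in I_k$. ∎

Put $F^k=\sum_{|\pi|=k}\ell_\pi\mathcal A$. Then $F^0=\mathcal A$ and
$$F^{k+1}=\sum_{|\pi|=k}\ell_\pi I_k .$$
The ideal $F^k$ lies in degrees at least $k$, so $\bigcap_kF^k=0$.

By Lemma 11, $F^k\cap\ker\rho\subset F^{k+1}$ for all $k$. Hence $\ker\rho=0$. As a subring of $\mathcal D$, the algebra $\mathcal A$ is a domain.

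Finally, consider the surjection
$$\bigoplus_{|\pi|=k}\mathcal A/I_k\longrightarrow F^k/F^{k+1},\qquad (b_\pi)\mapsto\sum_\pi\ell_\pi b_\pi ,$$
which raises degrees by $k$. It is injective. Indeed, if $\sum\ell_\pi b_\pi=\sum\ell_\pi b'_\pi$ with all $b'_\pi\in I_k$, then Lemma 11 gives $b_\pi-b'_\pi\in I_k$. By Proposition 10, the Hilbert series of $\mathcal A$ is therefore
$$\sum_{k\ge0}\binom{n+k-1}{k}q^k\,(1-q)^{-n(n-1)}=(1-q)^{-n^2}.$$
This proves Theorem 3. ∎

**Remark.** For $n\ge3$, the frozen family of Theorem 1(b) is not faithful, even when all values of $h$ are taken together. As a function of $\xi$, the quantum determinant lies in the $n$-dimensional space $\Theta_n\bigl(\binom n2\mu\bigr)$. On frozen patterns it traces out an algebraic curve in $\mathbb P^{n-1}$, so its coordinates satisfy a nonzero homogeneous equation. By (4.4), that equation fails under $\rho$.

## References

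[Ch] I. V. Cherednik, *Some finite-dimensional representations of generalized Sklyanin algebras*, Funct. Anal. Appl. 19 (1985), 77–79.

[CKS] A. Chirvasitu, R. Kanda, S. P. Smith, *Elliptic R-matrices and Feigin and Odesskii's elliptic algebras*, arXiv:2006.12283.

[ES] P. Etingof, O. Schiffmann, *A link between two elliptic quantum groups*, arXiv:math/9801108.

[FP] G. Felder, V. Pasquier, *A simple construction of elliptic R-matrices*, arXiv:hep-th/9402011.

[H] K. Hasegawa, *Ruijsenaars' commuting difference operators as commuting transfer matrices*, arXiv:q-alg/9512029.

[KM] H. Konno, K. Motegi, *Gelfand–Tsetlin bases for elliptic quantum groups*, arXiv:2408.09712.

[KZ] I. Krichever, A. Zabrodin, *Spin generalization of the Ruijsenaars–Schneider model, the non-Abelian 2D Toda chain, and representations of the Sklyanin algebra*, Russian Math. Surveys 50 (1995), 1101–1150.

[O] A. V. Odesskii, *Elliptic algebras*, arXiv:math/0303021.

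[OF] A. V. Odesskii, B. L. Feigin, *Quantized moduli spaces of the bundles on the elliptic curve and their applications*, arXiv:math/9812059.

[Sh] Y. Shibukawa, *Vertex–IRF correspondence and factorized L-operators for an elliptic R-operator*, arXiv:q-alg/9412015.

[Sk] E. K. Sklyanin, *Some algebraic structures connected with the Yang–Baxter equation*, I and II, Funct. Anal. Appl. 16 (1982) and 17 (1983).

[SS] S. P. Smith, J. T. Stafford, *Regularity of the four dimensional Sklyanin algebra*, Compositio Math. 83 (1992).

[SU] Y. Shibukawa, K. Ueno, *Completely $\mathbb Z$ symmetric R matrix*, Lett. Math. Phys. 25 (1992).

[TV] V. Tarasov, A. Varchenko, *Small elliptic quantum group $e_{\tau,\gamma}(\mathfrak{sl}_N)$*, arXiv:math/0011145.

[TVdB] J. Tate, M. Van den Bergh, *Homological properties of Sklyanin algebras*, Invent. Math. 124 (1996).
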